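\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\om}{\omega}
\newcommand{\ov}{\overline}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\CM}{\mathrm{CM}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title[The Hasse principle for an Atkin--Lehner quotient]{A short proof of the
failure of the Hasse principle for an Atkin--Lehner quotient of a Shimura curve}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Rotger, Skorobogatov and Yafaev proved that the quotient of the Shimura curve
$X_{23\cdot107}$ by the Atkin--Lehner involution $\om_{107}$, and the twist of
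$X_{23\cdot107}$ by $\om_{107}$ and $\Q(\sqrt{-23})$, violate the Hasse
principle over $\Q$. We give a short proof which can be checked by hand. Global
points are excluded because a character of odd order would have to take the
value $(1+\sqrt{-1})^{12}=-64$, which has even order modulo $23$. We also prove
their general descent theorem, in a slightly stronger form.
\end{abstract}

\maketitle

\section*{{\bfseries Introduction}}

Rational points on a Shimura curve can be studied through the abelian surfaces
they represent, even when the genus is far too large for equations to be of
use. Jordan \cite{Jo} obtained in this way a failure of the Hasse principle
over an imaginary quadratic field. Rotger, Skorobogatov and Yafaev \cite{RSY}
found examples over $\Q$: the curve $X_{23\cdot107}/\om_{107}$, of genus $97$,
and its double covering ${}^{-23}X_{23\cdot107}$, of genus $193$, have points
over $\R$ and over every $\Q_p$, but none over $\Q$. This note gives a simpler
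proof of their theorem (Theorem \ref{main}).

The proof in \cite{RSY} has three parts. Local points come from CM-points, the
Eichler--Selberg trace formula and a machine computation (for genus $193$,
Weil's bound takes over only near $p=150\,000$). A descent, based on Morita's
integral models \cite{Mo} and on the results deduced by Jordan and Livn\'e
\cite{JoLi} from $p$-adic uniformization, reduces the global problem to points
over $\Q(\sqrt{-23})$. These are excluded by Thm.~6.1 of \cite{Jo}, which
depends on the action of inertia at $107$ on the $107$-torsion, together with a
computation of a ray class group. Skorobogatov \cite{Sk} later interpreted this
last step as a Manin obstruction. Further criteria for the absence of global
points are due to Rotger and de Vera-Piquero \cite{RV} and to Arai \cite{Ar}.
Stankewicz \cite{St1} gave general criteria for local points on twists, and
infinite families of twists violating the Hasse principle appear in \cite{St2}
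and \cite{CS}.

Our proof needs no trace formula, no $p$-adic uniformization, no analysis of
$p$-torsion at a place above $p$, and no computer. Section \ref{prel} lists the
classical facts we assume and proves three short lemmas on abelian surfaces. In
Section \ref{split} a pigeonhole argument reduces local solubility at the primes
split in $\Q(\sqrt{-23})$ to a list of fifteen primes. Section \ref{nonsplit}
treats all other places at once. In Section \ref{descent} we carry out the
descent for $X_{\ell m}$, using only that $\om_m$ has no fixed point in any
characteristic other than $\ell$. The result, Theorem \ref{desc}, contains both
parts of Thm.~5.1 of \cite{RSY}. We then replace Jordan's theorem by a parity
argument (Theorem \ref{global}).

That argument uses the twelfth power of Jordan's canonical isogeny character
(\cite{Jo}, \S4), taken at $23$ instead of $107$. The idea of evaluating such a
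character at a small prime is Mazur's \cite{Ma}; it is applied to closely
related problems in \cite{Ro} and \cite{RV}. Defining the character over the
field of moduli follows \cite{Sk} and \cite{RV}. In the criteria of this kind
known to us (see, e.g., \cite{Ar}, Thm.~1.1) the small prime can be $2$ only if
$\Q(\sqrt{-1})$ does not split the quaternion algebra. Here it does, and our
observation is that the Frobenius endomorphisms $\pm1\pm\sqrt{-1}$ can
nevertheless be ruled out.

\section{{\bfseries Preliminaries}}\label{prel}

Throughout, $\ell$ and $m$ are odd primes with
$$\ell\equiv3\bmod 4,\qquad \Big(\frac m\ell\Big)=-1,$$
and $K=\Q(\sqrt{-\ell})$. Thus $m$ is inert in $K$, and $\ell$ splits in
$\Q(\sqrt{-m})$. By genus theory the class number $h$ of $K$ is odd. The pair
$\ell=23$, $m=107$ satisfies these conditions, with $h=3$.

Fix a maximal order $\cO$ in the indefinite quaternion algebra $B$ over $\Q$ of
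discriminant $\ell m$. A quadratic field splits $B$ precisely when neither
$\ell$ nor $m$ splits in it. By a {\em QM-surface} we mean an abelian surface
$A$ over an algebraically closed field, with a unital homomorphism
$\iota:\cO\to\End(A)$. Morphisms of QM-surfaces are required to commute with
$\cO$. The Shimura curve $X=X_{\ell m}$ is a smooth projective curve over $\Q$,
and $X(\ov\Q)$ is, as a Galois set, the set of isomorphism classes of
QM-surfaces over $\ov\Q$.

Choose $w\in\cO$ of reduced norm $m$. It normalizes $\cO$, and $w^2\in m\cO$.
Let $A^w$ be the surface $A$ on which $b\in\cO$ acts by $\iota(wbw^{-1})$. The
Atkin--Lehner involution $\om=\om_m$ is given by $A\mapsto A^w$. We put
$X^{(m)}=X/\om$, and denote by $Y={}^{-\ell}X$ the twist of $X$ by $\om$ and
$K$. This means that $Y_K=X_K$, and that a Galois element $\sigma$ which is
non-trivial on $K$ acts on $Y(\ov\Q)=X(\ov\Q)$ by $P\mapsto\om\sigma P$. The map
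$Y\to X^{(m)}$ is defined over $\Q$.

We assume class field theory, the general theory of abelian varieties
(\cite{Mu}, \S19, and \cite{ST}), and the following three facts, which are
needed only for local points.

\begin{enumerate}
\item[(A)] $X(\R)=\emptyset$ (\cite{Sh75}).
\item[(B)] For $p\ne\ell,m$ the curve $X$ has a smooth projective model over
$\Z_p$ (\cite{Mo}).
\item[(C)] Let $F$ be an imaginary quadratic field which splits $B$, with class
number $h_F$, and suppose that exactly $s$ of the primes $\ell,m$ are inert in
$F$. Let $\CM(F)\subset X(\ov\Q)$ consist of the QM-surfaces whose endomorphism
ring is the ring of integers of $F$. Then $\CM(F)$ has $2^sh_F$ elements, all
defined over the Hilbert class field $H_F$ (\cite{Sh67}; \cite{JoPh}, Ch.~1
and~3).
\end{enumerate}

The first two lemmas are well known. We include their proofs.

\begin{lemma}\label{endo}
Let $\phi\notin\Z$ be an endomorphism of a QM-surface $A$ in characteristic
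$p\ne\ell$, where $p=0$ is allowed. Then $\Q[\phi]$ is an imaginary quadratic
field, $\deg\phi$ is the square of the norm of $\phi$, and no prime
$r\in\{\ell,m\}$ other than $p$ splits in $\Q[\phi]$. In particular, $u^{12}=1$
for every automorphism $u$ of the QM-surface $A$.
\end{lemma}

\noindent{\em Proof.} The rational Tate module $V_rA$ is a line over the
division algebra $B_r=B\otimes\Q_r$, so $\phi$ acts on it as right
multiplication by some $x\in B_r$. The characteristic polynomial of $\phi$ is
therefore $g^2$, where $g$ is the reduced characteristic polynomial of $x$.
Hence $g\in\Z[T]$, $g(\phi)=0$ and $\deg\phi=g(0)^2$. If $g$ had a root in
$\Q_r$, we would get $x\in\Q_r$ and $g=(T-x)^2$, so that $\phi\in\Z$. Thus
$\Q[\phi]$ is a quadratic field in which $r$ does not split.

Suppose that this field is real, and take $\alpha\in\Z[\phi]$ of trace zero with
$\alpha^2=a>0$. Since $B$ is indefinite, there is $\beta\in\cO$ of trace zero
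with $\beta^2=b>0$. On $V_\ell A\simeq B_\ell$ one of these acts on the right
and the other on the left, so $\gamma=\alpha+\iota(\beta)$ has the four
eigenvalues $\pm\sqrt a\pm\sqrt b$. The largest is a simple root of the
characteristic polynomial of $\gamma$, which is thus negative at some rational
number $c/d$. But its value there is $d^{-4}\deg(c-d\gamma)\ge0$, a
contradiction.

Finally, an automorphism is $\pm1$ or a unit of an imaginary quadratic field.
$\Box$

\begin{lemma}\label{red}
Let $A$ be a QM-surface over $\ov\Q$, and $v$ a place of $\ov\Q$ above a prime
$p\ne\ell$. Then $A$ has good reduction $\tilde A$ at $v$. Let $q=1$ or $q=p$,
and let $\sigma$ be an element of the decomposition group of $v$ which induces
$x\mapsto x^q$ on the residue field.
\begin{enumerate}
\item[$(i)$] If $q=1$, the reduction of ${}^\sigma\!A$ is $\tilde A$.
\item[$(ii)$] If $\mu:{}^\sigma\!A\to A$ is an isomorphism of QM-surfaces, then
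the map $a\mapsto\mu(\sigma a)$ on $A[\ell]=\tilde A[\ell]$ is induced by an
endomorphism of degree $q^2$ of the QM-surface $\tilde A$.
\end{enumerate}
\end{lemma}

\noindent{\em Proof.} Define $A$ and $\iota$ over a number field. By
Grothendieck's monodromy theorem an open subgroup of the inertia group acts
unipotently on $V_\ell A$ (\cite{ST}, Appendix). It acts through the commutant
of $B_\ell$, which is a division algebra, so it acts trivially. The criterion of
N\'eron--Ogg--Shafarevich (\cite{ST}, Thm.~1) gives good reduction over a finite
extension. Homomorphisms extend to the abelian schemes, and can be reduced.

By transport of structure ${}^\sigma\!A$ reduces to $\tilde A^{(q)}$, and
$a\mapsto\sigma a$ reduces to the $q$-th power map
$\mathrm{Fr}_q:\tilde A\to\tilde A^{(q)}$, which commutes with $\cO$ and has
degree $q^2$. This proves $(i)$. In $(ii)$ take $\tilde\mu\circ\mathrm{Fr}_q$.
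$\Box$

\begin{lemma}\label{free}
No QM-surface $A$ in characteristic different from $\ell$ is isomorphic to
$A^w$. In particular, $\om$ acts freely on $X(\ov\Q)$.
\end{lemma}

\noindent{\em Proof.} Let $\mu:A^w\to A$ be an isomorphism. Then
$\phi=\mu\,\iota(w)$ commutes with $\iota(\cO)$ and has degree $m^2$, so
$\phi\notin\Z$. By Lemma \ref{endo} we have $\phi^2-t\phi+m=0$ with $t\in\Z$ and
$t^2<4m$. Moreover,
$$\phi^2=\mu\,\phi\,\iota(w)=\mu^2\iota(w^2)\in m\,\End(A).$$
Hence $\phi^2/m$ is an algebraic integer. Its trace is $t^2/m-2$, so $m\mid t$.
It follows that $t=0$, or $m=3$ and $t=\pm3$. In both cases
$\Q[\phi]\simeq\Q(\sqrt{-m})$. As $\ell$ splits in this field, this contradicts
Lemma \ref{endo}. $\Box$

\section{{\bfseries Local points: split primes}}\label{split}

A prime $p$ splits in $K$ when $(\frac p\ell)=1$, and then $Y\simeq X$ over
$\Q_p$. For these primes we need only the easy half of a criterion of Jordan and
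Livn\'e (\cite{JoLi}, Thm.~2.5), which has a direct proof.

\begin{lemma}\label{norm}
Let $p\ne\ell,m$ be a prime. If $p$ is the norm of an integer $\pi$ of an
imaginary quadratic field $F$ which splits $B$, then $X(\Q_p)\ne\emptyset$.
\end{lemma}

\noindent{\em Proof.} The principal prime ideal $(\pi)$ splits completely in
$H_F$, so $H_F$ has a prime with residue field $\F_p$. Reducing a point of
$\CM(F)$ at this prime gives an $\F_p$-point on the smooth model (B). It lifts
to $\Z_p$ by Hensel's lemma. $\Box$

\begin{proposition}\label{count}
Let $\ell=23$ and $m=107$. Then $X(\Q_p)\ne\emptyset$ for every prime $p$ with
$(\frac p{23})=1$.
\end{proposition}

\noindent{\em Proof.} We apply Lemma \ref{norm}. Since
$23\equiv107\equiv11\bmod12$, the fields $\Q(\sqrt{-1})$ and $\Q(\sqrt{-3})$
split $B$. This settles all $p\not\equiv11\bmod12$, including $2$ and $3$. Call
a positive integer $d$ {\em admissible} if it is a non-zero square modulo $107$,
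is a square (possibly zero) modulo $23$, and is not divisible by $23^2$. For
such $d$ the field $\Q(\sqrt{-d})$ splits $B$. It therefore suffices to find
$t\in\Z$ with $4p-t^2$ admissible, and to take $\pi=(t+\sqrt{t^2-4p})/2$. If
$(\frac p{107})=1$, then $t=0$ will do.

Suppose that $(\frac p{107})=-1$ and $p>702$, so that $4p>53^2$. We find $t$ in
$I=\{1,\dots,53\}$. For $r=23$ and $r=107$ the conic $t^2+u^2=4p$ has $r+1$
affine points over $\F_r$, since they form a fibre of the norm
$\F_{r^2}^*\to\F_r^*$.

For $r=107$ no point has $tu=0$. So $4p-t^2$ is a non-zero square modulo $107$
for exactly $108/4=27$ elements $t\in I$.

For $r=23$ two points have $u=0$, so $4p-t^2$ is a square for $2+22/2=13$
residues $t$. This set of residues contains $0$ and is stable under
$t\mapsto-t$. Hence it has six elements in $\{1,\dots,11\}$, and at least two in
$\{1,\dots,7\}$. As $53=2\cdot23+7$, it accounts for at least $28$ elements of
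$I$. At most one of these satisfies $t^2\equiv4p\bmod 23^2$, because this
congruence determines $t$ up to sign modulo $529$. At least $27$ remain. Since
$27+27>53$, some $t\in I$ meets the conditions at both primes.

It remains to consider the primes $p\le702$ with $p\equiv11\bmod12$ and
$(\frac p{23})=1$. There are fifteen. Five of them, $47$, $239$, $587$, $599$,
$683$, are congruent modulo $107$ to the squares of $49$, $5$, $42$, $8$, $24$.
The other ten are
$$
\begin{array}{lll}
59=6^2+23, & 167=12^2+23, & 347=18^2+23,\\
179=4^2+163, & 647=22^2+163, & 311=9^2+230,\\
443=11^2+322, & 491=13^2+322, & \\
71=(11^2+163)/4,\quad & 131=(19^2+163)/4.\quad &
\end{array}
$$
The numbers $23$, $163$, $230$, $322$ are congruent modulo $107$ to the squares
of $39$, $22$, $4$, $1$. Also $163\equiv5^2\bmod23$, and the other three are
divisible by $23$ exactly once. So these numbers are admissible, and remain so
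after multiplication by $4$. $\Box$

\section{{\bfseries Local points: non-split places}}\label{nonsplit}

The points of $\CM(K)$ are used in \cite{RSY}, Prop.~4.2, at $\ell$, $m$ and
$\infty$. The following variant of that argument covers every place not
considered in Section \ref{split}.

\begin{proposition}\label{cm}
If a place $v$ of $\Q$ does not split in $K$, then $Y(\Q_v)\ne\emptyset$.
\end{proposition}

\noindent{\em Proof.} The place of $K$ above $v$ is complex, or is given by a
principal ideal $(p)$ or $(\sqrt{-\ell})$. So it splits completely in $H_K$. A
decomposition group of $v$ in $\Gal(H_K/\Q)$ is thus generated by an involution
$\sigma$ which is non-trivial on $K$. Since $\Gal(H_K/\Q)$ has order $2h$ with
$h$ odd, Sylow's theorem shows that $\sigma$ is conjugate to complex
conjugation. By (A), $\sigma$ fixes no point of $X(H_K)$.

The set $\CM(K)\subset X(H_K)$ is stable under $\sigma$ and $\om$. By (C) and
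Lemma \ref{free} it consists of $h$ pairs $\{P,\om P\}$. As $h$ is odd, $\sigma$
preserves one of the pairs, and then $\sigma P=\om P$. So $P$ is a point of $Y$
over the fixed field of $\sigma$, and this field embeds into $\Q_v$. $\Box$

\section{{\bfseries Descent and global points}}\label{descent}

\begin{theorem}\label{desc}
Every point of $X^{(m)}(\Q)$ is the image of a point of $X(K)$. In particular,
$X(K)=\emptyset$ implies $X^{(m)}(\Q)=\emptyset$.
\end{theorem}

\noindent{\em Proof.} Let $P\in X(\ov\Q)$ lie above a rational point, and let
$A$ be its QM-surface. The pair $\{P,\om P\}$ is Galois stable, so
$[\Q(P):\Q]\le2$. If a prime $p\ne\ell$ ramifies in $\Q(P)$, then
$\sigma P=\om P$ for some $\sigma$ in an inertia group above $p$. This says that
${}^\sigma\!A\simeq A^w$. By Lemma \ref{red} $(i)$ we obtain
$\tilde A\simeq\tilde A^w$, contrary to Lemma \ref{free}. Hence no prime other
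than $\ell$ ramifies in $\Q(P)$, and so $\Q(P)\subset K$. $\Box$

\medskip

When $m\equiv1\bmod4$, Thm.~5.1 of \cite{RSY} assumes in addition that $X$ has
no points over $\Q(\sqrt{-\ell m})$. We see that this is unnecessary.

\begin{theorem}\label{global}
Suppose that $\ell\equiv7\bmod8$, and that neither $\Q(\sqrt{-2})$ nor
$\Q(\sqrt{-7})$ splits $B$. Then $X(K)=\emptyset$.
\end{theorem}

\noindent{\em Proof.} Let $A$ be the QM-surface over $\ov\Q$ given by a point of
$X(K)$. Let $\mathfrak l$ be the two-sided ideal of $\cO$ with
$\mathfrak l^2=\ell\cO$. Every left ideal of $\cO\otimes\Z_\ell$ is principal,
so the Tate module $T_\ell A$ is free of rank one over this ring. Hence
$C=\mathfrak lA[\ell]$ is a line over $\cO/\mathfrak l\simeq\F_{\ell^2}$.

For each $\sigma\in\Gal(\ov\Q/K)$ choose an isomorphism of QM-surfaces
$\mu_\sigma:{}^\sigma\!A\to A$. The map $a\mapsto\mu_\sigma(\sigma a)$ acts on
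$C$ by a scalar in $\F_{\ell^2}^*$. Let $\chi(\sigma)$ be the twelfth power of
this scalar. Automorphisms of $A$ have order dividing $12$, so $\chi(\sigma)$ is
independent of the choice of $\mu_\sigma$. Since we may take
$\mu_{\sigma\tau}=\mu_\sigma\circ{}^\sigma\!\mu_\tau$, the map $\chi$ is a
character. It is continuous, being trivial over a number field over which $A$,
$\iota$ and the points of $C$ are defined.

We claim that $\chi$ has odd order. If $\sigma$ lies in an inertia group above
$p\ne\ell$, then by Lemma \ref{red} $(ii)$ the scalar is induced by an
automorphism of $\tilde A$, so $\chi(\sigma)=1$ by Lemma \ref{endo}. Above
$\ell$ the character is at most tamely ramified, its order being prime to
$\ell$. Therefore $\chi$ factors through the ray class group of $K$ modulo
$(\sqrt{-\ell})$. This group has odd order $h(\ell-1)/2$, which proves the
claim.

The prime $2$ splits in $K$. Apply Lemma \ref{red} $(ii)$, with $q=2$, to a
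Frobenius element $\sigma\in\Gal(\ov\Q/K)$ above $2$. We obtain an endomorphism
$\phi$ of $\tilde A$ of degree $4$ such that $\phi^{12}$ acts on $C$ as
$\chi(\sigma)$. By Lemma \ref{endo}, $\phi$ is an integer of norm $2$ in an
imaginary quadratic field which splits $B$. The imaginary quadratic integers of
norm $2$ are
$$\pm\sqrt{-2},\qquad \frac{\pm1\pm\sqrt{-7}}2,\qquad \pm1\pm\sqrt{-1},$$
and our hypothesis leaves only the last kind. Thus $\phi^4=-4$ and
$\chi(\sigma)=-64$. But $-64$ is not a square in $\F_\ell^*$, so its order is
even. This is a contradiction. $\Box$

\medskip

\noindent{\bf Numerical example.} We can now prove the theorem of Rotger,
Skorobogatov and Yafaev.

\begin{theorem}\label{main}
Each of the curves $X_{23\cdot107}^{(107)}$ and ${}^{-23}X_{23\cdot107}$ has
points over every completion of $\Q$, and neither has a point over $\Q$. The
curve $X_{23\cdot107}$ has points over every completion of $\Q(\sqrt{-23})$, but
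none over this field.
\end{theorem}

\noindent{\em Proof.} Take $\ell=23$ and $m=107$. By Propositions \ref{count}
and \ref{cm} the curve $Y$ has points over every completion of $\Q$. Local
solubility of $X^{(m)}$ and of $X_K$ follows from $Y\to X^{(m)}$ and $Y_K=X_K$.

Since $-2\equiv31^2\bmod107$ and $-7\equiv4^2\bmod23$, neither $\Q(\sqrt{-2})$
nor $\Q(\sqrt{-7})$ splits $B$. Theorem \ref{global} gives
$Y(K)=X(K)=\emptyset$, and Theorem \ref{desc} gives $X^{(m)}(\Q)=\emptyset$.
$\Box$

\medskip

\noindent{\it Remark.} The global argument shows equally that
$X_{23m}^{(m)}(\Q)=\emptyset$ for every prime $m\equiv1$ or $3\bmod8$ with
$(\frac m{23})=-1$. The ray class group criterion of \cite{RSY} (Cor.~5.2) is
obtained by combining the descent theorem with Thm.~6.1 of \cite{Jo}, so it
follows from Theorem \ref{desc} in the same way; we have not used it. The
general criterion for adelic points on Atkin--Lehner quotients (\cite{RSY},
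Thm.~3.1) is not needed for the counter-examples and is not reproved here.

\begin{thebibliography}{99}

\bibitem{Ar}
K. Arai, Non-existence of points rational over number fields on Shimura curves,
arXiv:1409.3317.

\bibitem{CS}
P.L. Clark and J. Stankewicz, Hasse principle violations for Atkin--Lehner
twists of Shimura curves, {\em Proc. Amer. Math. Soc.} {\bf 146} (2018),
2839--2851.

\bibitem{JoPh}
B.W. Jordan, {\em On the Diophantine arithmetic of Shimura curves}, PhD thesis,
Harvard, 1981.

\bibitem{Jo}
B.W. Jordan, Points on Shimura curves rational over number fields,
{\em J. reine angew. Math.} {\bf 371} (1986), 92--114.

\bibitem{JoLi}
B.W. Jordan and R. Livn\'e, Local diophantine properties of Shimura curves,
{\em Math. Ann.} {\bf 270} (1985), 235--248.

\bibitem{Ma}
B. Mazur, Rational isogenies of prime degree, {\em Invent. Math.} {\bf 44}
(1978), 129--162.

\bibitem{Mo}
Y. Morita, Reduction modulo $\mathfrak P$ of Shimura curves,
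{\em Hokkaido Math. J.} {\bf 10} (1981), 209--238.

\bibitem{Mu}
D. Mumford, {\em Abelian varieties}, Oxford University Press, 1970.

\bibitem{Ro}
V. Rotger, Which quaternion algebras act on a modular abelian variety?,
{\em Math. Res. Lett.} {\bf 15} (2008), 251--263.

\bibitem{RSY}
V. Rotger, A. Skorobogatov and A. Yafaev, Failure of the Hasse principle for
Atkin--Lehner quotients of Shimura curves over $\Q$, {\em Moscow Math. J.}
{\bf 5} (2005), 463--476; arXiv:math/0406625.

\bibitem{RV}
V. Rotger and C. de Vera-Piquero, Galois representations over fields of moduli
and rational points on Shimura curves, {\em Canad. J. Math.} {\bf 66} (2014),
1167--1200.

\bibitem{ST}
J.-P. Serre and J. Tate, Good reduction of abelian varieties, {\em Ann. Math.}
{\bf 88} (1968), 492--517.

\bibitem{Sh67}
G. Shimura, Construction of class fields and zeta functions of algebraic curves,
{\em Ann. Math.} {\bf 85} (1967), 58--159.

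\bibitem{Sh75}
G. Shimura, On the real points of an arithmetic quotient of a bounded symmetric
domain, {\em Math. Ann.} {\bf 215} (1975), 135--164.

\bibitem{Sk}
A. Skorobogatov, Shimura coverings of Shimura curves and the Manin obstruction,
{\em Math. Res. Lett.} {\bf 12} (2005), 779--788.

\bibitem{St1}
J. Stankewicz, Twists of Shimura curves, arXiv:1208.3594.

\bibitem{St2}
J. Stankewicz, Shimura curves and explicit descent obstructions via level
structure, arXiv:1408.1642.

\end{thebibliography}
\end{document}
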